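\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\heis}{\mathfrak{heis}_3}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cW}{\mathcal W}
\newcommand{\sP}{\mathsf P}
\newcommand{\w}{\wedge}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
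\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Nearly K\"ahler manifolds of cohomogeneity one]{Six-dimensional nearly K\"ahler manifolds\\ of cohomogeneity one under an arbitrary Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a strict nearly K\"ahler six-manifold, not necessarily complete, on which a Lie algebra $\fg$ acts with cohomogeneity one. We classify such structures locally, with no hypothesis on $\fg$. Those with non-trivial principal isotropy are parameterized by a closed quadrant, in which the $\SU_2\times\SU_2$-invariant family of Podest\`a and Spiro is a bounded region. We determine all their ends and obtain nearly K\"ahler structures on the tangent bundle of every simply connected three-dimensional space form. When the isotropy is trivial we find a 3-parameter family, and we show that no larger family exists.
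\end{abstract}
\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is \emph{nearly K\"ahler} (NK) if the tensor $\nabla J$ is skew-symmetric. In dimension six it is \emph{strict} if it is not K\"ahler, and it is then Einstein with positive scalar curvature (\cite{Gr}). Strict NK six-manifolds are one of the building blocks in Nagy's decomposition (\cite{Na}), and the cones over them have holonomy in $\mathrm G_2$. The simply connected homogeneous ones are $S^6$, $\bC P^3$, $S^3\times S^3$ and the flag manifold $\SU_3/T^2$ (\cite{Bu}).

The main known facts in cohomogeneity one are these.
\begin{itemize}
\item[a)] If $M$ is compact and is not of constant curvature, the acting group is locally $\SU_2\times\SU_2$ (Podest\`a and Spiro, \cite{PS1}).
\item[b)] There are a 2-parameter family of local $\SU_2\times\SU_2$-invariant structures and a family on $TS^3$ parameterized by $]0,+\infty[$ (\cite{PS2}, Thm.\ 1.1).
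\item[c)] Foscolo and Haskins (\cite{FH}) parameterized all initial data for this group and found a second family, with singular orbit $S^2$. By matching members of the two families along their orbits of maximal volume, they obtained complete inhomogeneous structures on $S^6$ and $S^3\times S^3$.
\end{itemize}
Further compact examples have recently been constructed by gluing (\cite{Gl}). Incomplete structures with other symmetries appear in \cite{FIMU,Ma,MN,RS}. To our knowledge, there has been no classification for general groups, and no description of how the solutions in (b) degenerate when they do not close up smoothly.

In this paper we solve both problems. Given two real numbers $p,q$, put
$$X=1-p^2+\tfrac9{25}p^2q^2,\qquad Y=1-q^2+\tfrac4{25}p^2q^2,\qquad \Delta=1-\tfrac6{25}p^2q^2,$$
and let $\fg_{p,q}$ be the Lie algebra in Table 1, where $\fsl_2=\fsl_2(\bR)$ and $\fe_2=\mathfrak{so}_2\ltimes\bR^2$.
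$$\begin{array}{l|c|c}
 &\Delta>0&\Delta<0\\ \hline
X>0,\ Y>0&\su_2+\su_2&\fsl_2+\fsl_2\\
X=0,\ Y>0&\su_2+\fe_2&\fsl_2+\fe_2\\
X>0,\ Y=0&\su_2\ltimes_{\ad}\bR^3&\fsl_2\ltimes_{\ad}\bR^3
\end{array}\qquad
\begin{array}{l|c}
X<0&\su_2+\fsl_2\\
Y<0&\fsl_2(\bC)\\
X=Y=0&\text{solvable}
\end{array}$$
\centerline{\small Table 1}
\smallskip

Our results are collected in the following theorem.

\begin{theo}\label{main}
Let $\fg$ be any Lie algebra of infinitesimal automorphisms of a strict NK six-manifold $M$, acting with cohomogeneity one. Then $\dim\fg$ is $5$, $6$ or $8$, and in the last case $M$ is locally $S^6$. Moreover:
\begin{itemize}
\item[1)] For each $(p,q)\in[0,+\infty[^2$ there is a strict NK manifold $M_{p,q}=\,]t_-,t_+[\times G/K$ with $Lie(G)=\fg_{p,q}$. If $\dim\fg=6$, every regular point of $M$ has a neighborhood equivalent to an open subset of exactly one $M_{p,q}$. The manifold $M_{0,0}$ is the sine-cone over $S^2\times S^3$. The locally homogeneous ones are those with $(p^2,q^2)=(\frac5{12},\frac5{18})$, $(0,\frac19)$, $(\frac14,0)$.
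\item[2)] If $(p,q)\ne(0,0)$, each end of $M_{p,q}$ either closes up smoothly or is a curvature singularity. At a singular end, the principal curvatures of the orbit at distance $t$, multiplied by $t$, tend to
$$(A)\ \ \left(-\tfrac13,0,0,\tfrac13,\tfrac13\right)\qquad\text{or}\qquad(B)\ \ \left(\tfrac12,-\tfrac14,-\tfrac14,\tfrac14,\tfrac14\right).$$
The smooth ends form two families, each parameterized by $\kappa\in\bR$. They give strict NK structures on $TN_\kappa$ and on a $\bC^2$-bundle over $\Sigma_\kappa$, where $N_\kappa$ and $\Sigma_\kappa$ are the simply connected space forms of curvature $\kappa$ and dimensions $3$ and $2$. For $\kappa\le0$ the opposite end is of type $(B)$ and $(A)$, respectively.
\item[3)] If $\dim\fg=5$, then near a generic point one of the following holds: $\fg$ extends to an algebra as in (1); $M$ is generated by one of the explicit families (I)--(IV) of \S\ref{five}; or $M$ is given by a solution of the second order O.D.E.\ of Proposition \ref{toric}. The last class contains a 3-parameter family of inequivalent structures, and the structures of cohomogeneity one depend on at most three parameters.
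\end{itemize}
\end{theo}

The 2-parameter family in (b) lies in the bounded region $X,Y,\Delta>0$ of the quadrant. The families on $TS^3$ and over $S^2$ in (b) and (c) are the halves $\kappa>0$ of those in (2). The only solvable point of the quadrant, $(p^2,q^2)=(\frac52,\frac53)$, is the explicit example of Russo and Swann (\cite{RS}). The classification of the ends appears to be new also for $\SU_2\times\SU_2$. It shows that the sine-cone is the only $M_{p,q}$ with a conical singularity, and that every end of bounded curvature closes up smoothly. By Lemma \ref{iso}, the theorem covers every strict NK six-manifold with at least five independent infinitesimal automorphisms, except those locally equivalent to the flag manifold.

We do not address the conjecture of \cite{FH} on the number of solutions with two smooth ends. In case (3) we do not study the ends, nor do we tabulate the isomorphism types of the solvable algebras that occur.

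Our approach through nearly hypo structures, the Lorentzian product on invariant 2-forms, and the use of the minimal orbit as a slice are taken from \cite{FH}. The difference is that our unknowns are the structure constants in a moving frame. They satisfy one quadratic system, the same for all nine algebras of Table 1.

The paper is organized as follows. After the preliminaries in \S2, we derive this system in \S3 and prove (1) in \S4. Claim (2) is proved in \S5 and \S6, and claim (3) in \S7.

All manifolds are connected and the scalar curvature is $30$. Equivalences and automorphisms preserve $g$ and $J$. A point is \emph{regular} if its orbit has maximal dimension. We write $\fk$ for the isotropy algebra at such a point, $G$ for the simply connected group of $\fg$, and $K\subset G$ for the connected subgroup of $\fk$. For complex 1-forms we use the symmetric pairing $\{\phi,\psi\}=-\frac12\Im(\phi\w\bar\psi)$.

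\section{Preliminaries}

\subsection{Nearly hypo structures}
A strict NK structure is the same as an $\SU_3$-structure $(\om,\Omega)$ with $d\om=3\Re\Omega$ and $d\Im\Omega=-2\om^2$ (see \cite{Hi,FH}). It is real analytic. A cooriented hypersurface inherits an $\SU_2$-structure, given in an orthonormal coframe by
$$\eta=e^5,\qquad\om_1=e^{12}+e^{34},\qquad\om_2=e^{13}+e^{42},\qquad\om_3=e^{14}+e^{23}.$$
We put $\xi=e_5$ and $H=\ker\eta$. If $t$ is the signed distance from the hypersurface, then $\om=\om_1+\eta\w dt$ and $\Omega=(\om_2+i\om_3)\w(\eta+i\,dt)$. The NK equations split into the \emph{nearly hypo} conditions (\cite{FIMU})
\begin{equation}\label{nh}
d\om_1=3\eta\w\om_2,\qquad d(\eta\w\om_3)=-2\om_1^2
\end{equation}
and the evolution equations
\begin{equation}\label{ev}
\om_1'=-d\eta-3\om_3,\qquad(\eta\w\om_2)'=-d\om_3,\qquad(\eta\w\om_3)'=d\om_2+4\eta\w\om_1.
\end{equation}
By a theorem of Conti (\cite{Co}), every real analytic nearly hypo structure is locally induced on a hypersurface of a strict NK manifold.

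\begin{prop}\label{max}
An invariant nearly hypo structure on $G/K$ generates a unique maximal $G$-invariant strict NK structure on $]t_-,t_+[\times G/K$. The interval is bounded, and the mean curvature $l$ of the orbits decreases from $+\infty$ to $-\infty$, with $l'<0$.
\end{prop}
\begin{proof}
The triple $(\om_1,\eta\w\om_2,\eta\w\om_3)$ has infinitesimal stabilizer $\su_2$, so \eqref{ev} determines the derivative of the $\SU_2$-structure. Hence Conti's analytic solution is unique and invariant. Also, the invariant solutions are integral curves of a smooth vector field on the finite-dimensional manifold of invariant $\SU_2$-structures.

If $L$ is the shape operator and $l=\tr L$, the Riccati equation gives $l'=-5-|L|^2\le-5-l^2/5$. Thus $t_+-t_-\le\pi$. If $l$ were bounded near an endpoint, $|L|$ would be integrable there. The metrics of the orbits, and with them the $\SU_2$-structures, would stay in a compact set. They would then converge to a nearly hypo structure, and the solution would extend.
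\end{proof}

\subsection{Isotropy algebras}
The argument for (ii) below refines that of \cite{PS2}, Prop.\ 4.1.

\begin{lem}\label{iso}
Let $\fg$ be a Lie algebra of infinitesimal automorphisms of $M$.
\begin{itemize}
\item[i)] If the cohomogeneity is one, $\fk$ is $0$, $\mathfrak u_1$ or $\su_2$. If it is larger, $\fk=0$.
\item[ii)] $K$ is closed in $G$. In particular, if $\fg$ has an open orbit, $M$ is locally one of the four homogeneous spaces.
\end{itemize}
\end{lem}
\begin{proof}
(i) The algebra $\fk\subset\su_3$ acts trivially on the normal space, so it lies in $\su_2$. The kernel of a non-zero element of $\su_2\subset\su_3$ is a complex line. So if $\fk\ne0$ and the cohomogeneity exceeds one, the regular orbits are $J$-invariant and four-dimensional. On them $\Omega=0$ and $\om^2\ne0$, contradicting $d\Im\Omega=-2\om^2$.

(ii) Suppose $\overline K\ne K$. Since $\overline K$ normalizes $\fk$, the algebra $\fk$ annihilates a non-zero tangent vector, so $\fk\subset\su_2$. As $K$ is not compact, $\fk=\mathfrak u_1$ and $\overline K$ is a torus. The equivariant injection $\fg\to T_xM\oplus\mathfrak{so}(T_xM)$ shows that $\Ad(K)$ is a circle. The torus $\overline K$ lies in a maximal compact subgroup of $G$, which is simply connected and so has finite center. Thus $\Ad$ has finite kernel on $\overline K$ and $\dim\overline K=1$, a contradiction. The last claim follows from \cite{Bu}.
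\end{proof}

It follows that every structure of cohomogeneity one is, near a regular point, one of those in Proposition \ref{max}.

\section{The equations}

Assume that the cohomogeneity is one and $\fk=\mathfrak u_1$. We may choose the coframe so that $K$ acts by scalars on $\theta^1=e^1+ie^2$ and $\theta^2=e^3-ie^4$. The invariant 1-forms on $G/K$ are the multiples of $\eta$. The space $\cW$ of invariant 2-forms is spanned by $\om_0=e^{12}-e^{34}$ and $\om_1,\om_2,\om_3$, and the invariant 3-forms are $\eta\w\cW$. The formula $w\w w'=\langle w,w'\rangle\om_1^2$ defines a Lorentzian product on $\cW$.

\begin{lem}\label{str}
There are real numbers $p,q,\alpha,\gamma$ with $\alpha-\gamma=pq$ such that
\begin{equation}\label{d}
d\eta=2P,\qquad dw=3\eta\w\big(\langle w,\om_2\rangle Q-\langle w,Q\rangle\om_2\big)\quad(w\in\cW),
\end{equation}
where $P=p\om_0-\alpha\om_1-\om_3$ and $Q=q\om_0-\om_1+\gamma\om_3$. They determine $\fg$, $\fk$ and the nearly hypo structure. If instead $\fk=\su_2$, then $M$ is locally $S^6$.
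\end{lem}
\begin{proof}
An element of $K$ acts as $-1$ on $H$. Hence $\fg=\fk\oplus\bR\xi\oplus H$ with $[\fk,\xi]=0$, $[\xi,H]\subset H$ and $[H,H]\subset\fk\oplus\bR\xi$. Since $\ad\xi|_H\in\fgl_2(\bC)$, we have $dw=\eta\w Rw$, where $R$ is an infinitesimal conformal transformation of $\cW$. By \eqref{nh}, $R\om_1=3\om_2$, so $R$ is skew and $Q=\frac13R\om_2$ has the stated form.

Put $d\eta=2P$. Then \eqref{nh} gives $\langle P,\om_3\rangle=-1$, and $d^2\eta=0$ gives $RP=0$. So $P$ is orthogonal to $\om_2$ and $Q$, and the latter condition is $\alpha-\gamma=pq$. A skew map of $\cW$ is determined by its values on $\om_1,\om_2,P$, and \eqref{d} follows.

The map $R$ determines $\ad\xi|_H$ modulo $\fk$, which is just the freedom in the choice of $\xi\in\fg$. The $\xi$-component of the bracket on $H$ is $-d\eta$. The Jacobi identity determines its $\fk$-component up to an invariant $\fk$-valued 2-form satisfying the first Bianchi identity. Such a form has zero wedge product with every 1-form on $H$, so it vanishes.

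If $\fk=\su_2$, the same argument applies to $\cW=\Span\{\om_1,\om_2,\om_3\}$, with $p=q=0$ and $\alpha=\gamma$. Indeed the invariant $\fk$-valued 2-forms are now the multiples of the projection $\Lambda^2H\to\Lambda^2_-H$, which violates the Bianchi identity. So the structure is determined by $\alpha$. The geodesic spheres of $S^6$ realize every value $\alpha=\cot t$.
\end{proof}

From now on we put
$$X=1+\alpha^2-p^2,\qquad Y=1+\gamma^2-q^2,\qquad\Delta=1+\alpha\gamma.$$

\begin{lem}\label{ex}
Every quadruple with $\alpha-\gamma=pq$ occurs, and $\fg$ is given by Table 1.
\end{lem}
\begin{proof}
For a symmetric matrix $w$, write $[w]=\sum w_{hk}\{\theta^h,\theta^k\}$. Let
$$\sP=\begin{pmatrix}p-\alpha&1\\1&p+\alpha\end{pmatrix},\qquad j=\begin{pmatrix}-\gamma&1+q\\1-q&\gamma\end{pmatrix}.$$
Then $[\sP]=P$, $\det\sP=-X$ and $j^2=Y$. The matrix $\sP j$ is symmetric, with trace $2\Delta$ and determinant $XY$. With one more real form $a$, consider the equations
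\begin{equation}\label{mc}
d\theta=i\big(a+\tfrac32\eta j\big)\w\theta,\qquad d\eta=2[\sP],\qquad da=3[\sP j].
\end{equation}
As $j$ is not scalar, $\bR^2$ is a free module over $\bA=\bR[j]$ with one generator $e$. Write $\theta=(u+iv)e$ with $\bA$-valued forms $u,v$, and put $z=a+\frac32\eta j$. Then \eqref{mc} reads
$$du=v\w z,\qquad dv=z\w u,\qquad dz=3\rho\,u\w v,\qquad\rho=e^T\sP je+(e^T\sP e)j.$$
These are the Maurer--Cartan equations of a Lie algebra of rank three over $\bA$. From \eqref{mc} we get $d[w]=\frac32\big((wj)_{12}-(wj)_{21}\big)\eta\w\om_2$ and $d\om_2=3\eta\w Q$, which is \eqref{d}.

Note that $\rho\ne0$, because $\sP\neq0$. If $Y<0$, then $\bA=\bC$ and $\fg=\fsl_2(\bC)$. If $Y>0$, then $\bA=\bR\oplus\bR$. Using an eigenbasis of $j$, we see that the two components of $\rho$ have the signs of the eigenvalues of $\sP j$. They give a summand $\su_2$, $\fe_2$ or $\fsl_2$ according as they are positive, zero or negative. If $Y=0$, then $\bA$ is the algebra of dual numbers. Using the basis $(e,je)$, we see that $e^T\sP je$ has the sign of $\Delta$ and that $X$ is a positive multiple of its square. This gives the three remaining entries.
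\end{proof}

Along the evolution, $p,q,\alpha,\gamma$ are functions of $t$. Define positive functions $\lambda,\mu$, up to constant factors, by
$$\lambda'=(3\gamma-2\alpha)\lambda,\qquad\mu'=2\alpha\mu.$$

\begin{theo}
The maximal structures with $\fk=\mathfrak u_1$ correspond to the maximal solutions, on the quadric $\alpha-\gamma=pq$, of the system
\begin{equation}\label{sys}
\begin{aligned}
p'&=3q+3(\gamma-2\alpha)p,&\qquad\alpha'&=-1-2p^2-4\alpha^2+3\alpha\gamma,\\
q'&=-2p+2(\alpha-3\gamma)q,&\gamma'&=-1-3q^2-3\gamma^2+2\alpha\gamma.
\end{aligned}
\end{equation}
The functions $k_1=X\mu^2/\lambda^2$ and $k_2=Y\lambda^2$ are constant. The principal curvatures of the orbits are $3\gamma-2\alpha$ and, twice each, $\alpha\pm\sqrt{p^2+9q^2/4}$. In particular $l=2\alpha+3\gamma$.
\end{theo}
\begin{proof}
The form $\eta$ changes by a factor, and the frame $(\om_i)$ by a conformal transformation of $\cW$. Substituting \eqref{d} in \eqref{ev}, we find $\eta'=(3\gamma-2\alpha)\eta$ and
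\begin{align*}
\om_1'&=2\alpha\om_1-2p\om_0-\om_3,&\om_2'&=2\alpha\om_2,\\
\om_3'&=2\alpha\om_3+3q\om_0+\om_1,&\om_0'&=2\alpha\om_0-2p\om_1+3q\om_3.
\end{align*}
So $\eta/\lambda$ and $\om_2/\mu$ do not depend on $t$. Applying $d$, neither do $P/\lambda$ and $\lambda Q/\mu$. In components this is \eqref{sys}, and taking wedge squares shows that $k_1,k_2$ are constant. The equations for the $\om_i$ are induced by
\begin{equation}\label{cof}
\theta'=\begin{pmatrix}\alpha-p&\frac12(1-3q)\\-\frac12(1+3q)&\alpha+p\end{pmatrix}\theta.
\end{equation}
The symmetric part of this matrix gives the principal curvatures on $H$. Every initial value occurs by Lemma \ref{ex}. The solution of \eqref{sys} is maximal because $l$ is unbounded at $t_\pm$.
\end{proof}

If $\theta$ evolves by \eqref{cof}, then \eqref{mc} holds for all $t$ with the same form $a$, since $a$ is the trace part of the matrix in the first equation.

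\section{The space of solutions and the locally homogeneous NK structures}

In defining $(p,q,\alpha,\gamma)$ we chose the origin of $t$, the sign of $\om_0$ and the unit normal. Changing the last two generates the symmetries
\begin{equation}\label{sym}
(t,p,q,\alpha,\gamma)\mapsto(t,-p,-q,\alpha,\gamma),\qquad(t,p,q,\alpha,\gamma)\mapsto(-t,p,-q,-\alpha,-\gamma).
\end{equation}
By Proposition \ref{max}, each solution has exactly one orbit with $l=0$. On it $\alpha=\frac35pq$ and $\gamma=-\frac25pq$, so $X,Y,\Delta$ are as in the Introduction. We denote by $M_{p,q}$ the maximal structure with these values on its minimal orbit. By \eqref{sym} we may take $p,q\ge0$. For $p=q=0$ we get, after a shift, $\alpha=\gamma=\cot t$, which is the sine-cone. The next proposition completes the proof of Theorem \ref{main} (1).

\begin{prop}
$M_{p,q}$ is locally homogeneous exactly when $(p^2,q^2)$ is $(\frac5{12},\frac5{18})$, $(0,\frac19)$ or $(\frac14,0)$. Distinct points of the quadrant give manifolds with no equivalent open subsets.
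\end{prop}
\begin{proof}
If $M_{p,q}$ is locally homogeneous, Lemma \ref{iso} shows that $\fg$ is a subalgebra of the compact Lie algebra $\fg_2$, $\mathfrak{sp}_2$, $3\su_2$ or $\su_3$. By Table 1, $\fg=\su_2+\su_2$. The action is then, up to automorphisms, one of the three on $S^6$, $\bC P^3$, $S^3\times S^3$ described in \cite{PS2}, \S4. The functions $f_1$ and $f_5$ computed there are proportional to $\lambda$ and $\lambda\mu$. In our normalization, up to constant factors,
$$(\lambda,\mu)=(\sin t,\sin2t),\qquad(\sin\sqrt2t,\sin\sqrt2t),\qquad(1,\sin\sqrt3t).$$
These determine $\alpha$ and $\gamma$. The equations for $\alpha',\gamma'$ at $l=0$ then give the stated values.

If $M_{p,q}$ is not locally homogeneous, Lemmas \ref{iso} and \ref{str} show that $\fg$ is the full algebra of infinitesimal automorphisms of each connected open subset. A local equivalence therefore preserves $\fg$, and it identifies the solutions of \eqref{sys} up to a shift and \eqref{sym}.
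\end{proof}

\section{The ends of the solutions}

By \eqref{sym} it suffices to study the left end of a maximal solution. We place it at $t=0$, so that $l\to+\infty$ as $t\to0$. We exclude the sine-cone. Since $(p,q)$ satisfies a linear system, it then never vanishes.

\begin{theo}\label{ends}
Up to the sign of $(p,q)$, exactly one of the following holds as $t\to0$:
$$\begin{array}{llll}
(A)&(tp,q,t\alpha,t\gamma)\to(\frac16,1,\frac16,0);\quad&(S_3)&(p,tq,t\alpha,t\gamma)\to(\frac12,\frac13,\frac12,\frac13);\\[3pt]
(B)&(p,tq,t\alpha,t\gamma)\to(1,-\frac16,0,\frac16);&(S_2)&(tp,q,t\alpha,t\gamma)\to(\frac12,-\frac13,\frac12,\frac23).
\end{array}$$
In case $(S_3)$ we have $k_1>0$, and in case $(S_2)$ we have $k_2>0$.
\end{theo}
\begin{proof}
Put
$$x=\lambda\mu,\quad y=\mu^2,\quad U=\alpha y/\lambda,\quad W=\gamma\lambda x,\quad\tilde p=py/\lambda,\quad\tilde q=q\lambda x.$$
By \eqref{sys},
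\begin{equation}\label{xy}
\begin{aligned}
x'&=3\gamma x=3W/\lambda,&\quad W'&=3k_2\mu-4\lambda x,&\quad\tilde q\,'&=-2p\lambda x,\\
y'&=4\alpha y=4\lambda U,&U'&=2k_1\lambda-3y/\lambda,&\tilde p\,'&=3qy/\lambda.
\end{aligned}
\end{equation}
The definitions of $k_1,k_2$ give
\begin{equation}\label{pq}
\tilde p^2=U^2+y^2/\lambda^2-k_1y,\qquad\tilde q^2=W^2+\lambda^2x^2-k_2x^2.
\end{equation}
The quadric is $\tilde p\tilde q=\lambda xU-yW/\lambda$. Squaring this and using \eqref{pq},
\begin{equation}\label{con}
(UW+xy)^2=k_1(yW^2+x^4)+k_2(x^2U^2+y^3)-k_1k_2x^2y.
\end{equation}
We work on an interval $]0,t_0]$ where $l>0$. A subscript $0$ on a function denotes its limit at $t=0$.

\smallskip\noindent\emph{Step 1: $\alpha,\gamma$ are bounded below, and $x_0,y_0$ exist, are finite and satisfy $x_0y_0=0$.}
At a zero of $\alpha$ we have $\alpha'<0$. So either $\alpha>0$ near $0$, or $\alpha<0$ throughout. In the second case $\gamma>0$, hence $\alpha'<0$ and $\alpha\ge\alpha(t_0)$. The same argument applies to $\gamma$. By \eqref{xy}, $x$ and $y$ have finite limits. If both were positive, $\lambda^{\pm1}$, $U$ and $W$ would be bounded, and so would $l$.

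\smallskip\noindent\emph{Step 2: $pq\ne0$ near $0$.}
The product $pq$ changes from positive to negative at each zero of $q$, and from negative to positive at each zero of $p$. So if the claim fails, there are arbitrarily short intervals on which $z=p/q$ runs from $-\infty$ to $0$. On them $\gamma>\alpha$, hence $\gamma>0$ and
$$z'=3+2z^2+(9\gamma-8\alpha)z\le3+2z^2.$$
Their length is thus at least $\pi/(2\sqrt6)$, a contradiction. We now assume $p>0$.

\smallskip\noindent\emph{Step 3: the case $q>0$.}
Here $\alpha>\gamma$, so $\alpha>0$ and $U>0$. Also $\tilde q$ is decreasing, so it is bounded away from zero. If $y_0>0$, then $\alpha$ and hence $\gamma$ are integrable, so $x_0>0$. This contradicts Step 1, so $y_0=0$. Since $(\log(\mu/\lambda))'=4\alpha-3\gamma>\alpha$, we get $\mu/\lambda\to0$.

Now $U'=\lambda(2k_1-3\mu^2/\lambda^2)$. If $k_1>0$, then $U'\ge k_1\lambda$ near $0$, so $\lambda$ is integrable. If $k_1\le0$, then $U$ is decreasing and $\lambda=y'/(4U)$ is again integrable. Hence $U_0$ and $W_0$ exist and are finite, and $U_0=0$ implies $k_1>0$. With $r=\int_0^t\lambda$ we have
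$$\frac{dy}{dr}=4U,\qquad\frac{dU}{dr}\to2k_1,\qquad\frac{d(x^3)}{dr}=9Wy.$$

Suppose $U_0>0$, so that $y\sim4U_0r$. If $x_0=0$, then $x^3=O(r^2)$ and $\lambda x=x^2/\sqrt y\to0$. Then \eqref{pq} gives $W_0\ne0$, while \eqref{con} gives $U_0W_0=0$. So $x_0>0$. From $(\mu^3)'=6xU$ we obtain $\alpha=xU/\mu^3\sim1/(6t)$, $\gamma=\mu W/x^2\to0$ and $X=O(t^{-4/3})$. Since $p^2=1+\alpha^2-X$ and $q=(\alpha-\gamma)/p$, this is $(A)$.

Suppose $U_0=0$. Then $k_1>0$, and \eqref{con} gives $x_0=0$. Thus
$$U\sim2k_1r,\qquad y\sim4k_1r^2,\qquad x^3=(12k_1W_0+o(1))r^3.$$
So $\lambda=x/\sqrt y$ has a finite limit, and \eqref{pq} gives $W_0\ne0$. Hence $\lambda_0>0$, $r\sim\lambda_0t$, $\alpha\sim1/(2t)$ and $\gamma=\lambda yW/x^3\sim1/(3t)$. Since $Y$ is bounded, this is $(S_3)$.

\smallskip\noindent\emph{Step 4: the case $q<0$.}
Here $\gamma>\alpha$, $W>0$, and $\tilde p$ is bounded away from zero. As in Step 3 we get $x_0=0$, and $\lambda\to0$ because $3\gamma-2\alpha>\gamma$. With $s=\int_0^t\mu$ we have
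$$\frac{d(x^2)}{ds}=6W,\quad\frac{dW}{ds}=3k_2-4\lambda^2,\quad\frac{d(y^2)}{ds}=8xU,\quad dU=2k_1\lambda\,dt-\frac{3y}x\,ds.$$
So $W_0$ exists and is finite, and $W_0=0$ implies $k_2>0$.

Suppose $W_0>0$. Then $x^2\sim6W_0s$, so $U_0$ exists and is finite. If $y_0=0$, then $y^2=O(s^{3/2})$ and $y/\lambda=y^{3/2}/x\to0$. Then \eqref{pq} gives $U_0\ne0$, contradicting \eqref{con}. So $y_0>0$. From $(x^2)'=6\mu W$ we obtain $\gamma\sim1/(6t)$, $\alpha\to0$ and $Y=O(1/t)$. This is $(B)$.

Suppose $W_0=0$. Then $W\sim3k_2s$, $x\sim3\sqrt{k_2}\,s$ and $U=O(|\log s|)$, so \eqref{con} gives $y_0=0$. Hence $y^2=O(s^2|\log s|)$, and $y/x$ is integrable in $s$. So $U_0$ exists and is finite, and $y^2=(12\sqrt{k_2}\,U_0+o(1))s^2$. Then $y/\lambda=\mu y/x\to0$, and \eqref{pq} gives $U_0\ne0$. It follows that $\mu/\sqrt s$ has a positive limit, whence $\mu/s\sim2/t$. Therefore $\alpha=\mu xU/y^2\sim1/(2t)$ and $\gamma=\mu W/x^2\sim2/(3t)$. Since $X=k_1x^2/y^2$ is bounded, this is $(S_2)$.
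\end{proof}

In cases $(A)$ and $(B)$ the principal curvatures are as stated in Theorem \ref{main}. The sectional curvature of the plane spanned by $\partial_t$ and $\xi$ is
$$-\lambda''/\lambda=1-4p^2+9q^2+12\alpha(\gamma-\alpha).$$
It is asymptotic to $-4/(9t^2)$ and to $1/(4t^2)$ respectively, so both ends are curvature singularities.

\section{Cohomogeneity one NK manifolds with a singular orbit}

\begin{prop}\label{fam}
For each $\kappa\in\bR$ there is exactly one solution of type $(S_3)$ with $Y_0=4\kappa/9$, and exactly one of type $(S_2)$ with $X_0=\kappa/4$. There are no other solutions of these types. The four functions whose limits are given in Theorem \ref{ends} are even and analytic at $t=0$.
\end{prop}
\begin{proof}
Put $T=t^2$ and let a hat denote multiplication by $t$. For $(S_3)$ we eliminate $\alpha$, and for $(S_2)$ we eliminate $\gamma$. We get, respectively,
$$\begin{cases}
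tp'=3\hat q-3\hat\gamma p-6p^2\hat q\\
t\hat q'=\hat q-2pT-4\hat\gamma\hat q+2p\hat q^2\\
t\hat\gamma'=\hat\gamma-T-3\hat q^2-\hat\gamma^2+2p\hat q\hat\gamma
\end{cases}\qquad
\begin{cases}
tq'=-2\hat p-4\hat\alpha q+6\hat pq^2\\
t\hat p'=\hat p+3qT-3\hat\alpha\hat p-3\hat p^2q\\
t\hat\alpha'=\hat\alpha-T-2\hat p^2-\hat\alpha^2-3\hat pq\hat\alpha.
\end{cases}$$
Together with $tT'=2T$, these are autonomous systems in $\log t$. The limits in Theorem \ref{ends} are equilibria with $T=0$. There the Jacobian matrices in the other three variables are
$$\begin{pmatrix}-3&3/2&-3/2\\2/9&1/3&-4/3\\2/9&-5/3&2/3\end{pmatrix},\qquad
\begin{pmatrix}-4&-4/3&4/3\\-3/4&1/2&-3/2\\-3/4&-3/2&1/2\end{pmatrix},$$
with eigenvalues $2,-1,-3$ and $2,-1,-4$. So the solutions in question are those on a two-dimensional analytic unstable manifold.

In the first case, $t(TY)'=(2+2h)TY$ with $h=2\hat\alpha-3\hat\gamma$, and $h$ vanishes at the equilibrium. The differentials of $T$ and $TY=T+\hat\gamma^2-\hat q^2$ are thus independent left eigenvectors for the eigenvalue $2$. So $(T,TY)$ are analytic coordinates on the unstable manifold, where
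$$\frac{dY}{dT}=Y\,\frac{h(T,TY)}T.$$
Since $h(0,0)=0$, the right side is analytic in $(T,Y)$ along $T=0$. The limit $Y_0$ is finite by the proof of Theorem \ref{ends}, and each value of it gives exactly one solution, analytic in $T$. The second case is the same, with $X$ in place of $Y$ and $h=3\hat\gamma-4\hat\alpha$.
\end{proof}

\begin{theo}
The structures of Proposition \ref{fam} extend smoothly over the zero section of $TN_\kappa$ in case $(S_3)$, and of a $\bC^2$-bundle over $\Sigma_\kappa$ in case $(S_2)$. For $\kappa\le0$ their other end is of type $(B)$ and $(A)$, respectively.
\end{theo}
\begin{proof}
As in \cite{PS2}, \S6, it suffices to extend $\om$ to a smooth non-degenerate form. Indeed, Hitchin's quartic invariant of $d\om$ (\cite{Hi}) is a fixed negative multiple of $(\om^3)^{\otimes2}$, and by continuity this persists on the zero section. So $d\om$ is stable there, and $J$, $\Omega$ and $g$ extend, with $g$ non-degenerate and hence positive. Put $\eta_o=\eta/\lambda$.

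\smallskip\noindent\emph{Case $(S_3)$.} The function $\lambda$ is even and analytic, and we normalize $\lambda(0)=1$. Put $\theta^\pm=(\theta^1\pm\theta^2)/\sqrt2$. By \eqref{cof},
$$(\theta^+)'=(\alpha-\tfrac32q)\theta^+-(p+\tfrac12)\theta^-,\qquad(\theta^-)'=(\alpha+\tfrac32q)\theta^--(p-\tfrac12)\theta^+.$$
So $(\theta^+,\theta^-/t)$ solves a linear system whose coefficients are odd and analytic at $0$. It is therefore even and analytic, and its value at $0$ is a pair of independent forms, which we write as $(\epsilon,\sigma+\frac32\epsilon)$. Thus
\begin{equation}\label{f}
(\theta^+,\theta^-)=\big(f_1\epsilon+t^2f_2\sigma,\ t(f_3\sigma+f_4\epsilon)\big),
\end{equation}
with $f_i$ real, even and analytic, and $f_1(0)=f_3(0)=1$. We let $t\to0$ in \eqref{mc}, using $q-\gamma=(1-Y)/(q+\gamma)$. This gives
\begin{gather*}
d\epsilon=ia\w\epsilon-i\eta_o\w\sigma,\qquad d\eta_o=-2\{\epsilon,\sigma\},\\
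d\sigma=ia\w\sigma-i\kappa\,\eta_o\w\epsilon,\qquad da=\{\sigma,\sigma\}+\kappa\{\epsilon,\epsilon\}.
\end{gather*}
These are the structure equations of the frame bundle of $N_\kappa$, with tautological forms $(\eta_o,\epsilon)$ and connection forms $(a,i\sigma)$. So $G/K$ is the unit sphere bundle of $TN_\kappa$, and we regard $t$ as the norm in the fibers.

The function $t^2$ and the Liouville form $\vartheta=t\eta_o$ are smooth on $TN_\kappa$. So are $t\{\epsilon,\epsilon\}$ and $t^3\{\sigma,\sigma\}$, which are the contractions of the position vector with the horizontal and vertical volume forms. We have $\om=\lambda\eta_o\w dt+2\{\theta^+,\theta^-\}$. With $F=f_1f_3+t^2f_2f_4$, this is
$$\om=-F\,d\vartheta+\frac{\lambda-F}{t^2}\,\vartheta\w t\,dt+2f_1f_4\,t\{\epsilon,\epsilon\}+2f_2f_3\,t^3\{\sigma,\sigma\}.$$
It is smooth, and it equals the symplectic form $-d\vartheta$ along the zero section.

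\smallskip\noindent\emph{Case $(S_2)$.} Now $\lambda$ is odd and analytic, and we normalize $\lambda'(0)=1$. The pair $(\theta^1,\theta^2/t)$ solves a linear system with odd analytic coefficients. Writing its value at $0$ as $(\epsilon,\sigma-\epsilon)$, we see that $(\theta^1,\theta^2)$ has the form \eqref{f}. Using $p-\alpha=(1-X)/(p+\alpha)$, the limit of \eqref{mc} is
\begin{gather*}
d\epsilon=i(a-\eta_o)\w\epsilon,\qquad d(a-\eta_o)=\kappa\{\epsilon,\epsilon\},\\
d\sigma=i(a+\eta_o)\w\sigma,\qquad d(a+\eta_o)=4\{\sigma,\sigma\}.
\end{gather*}
So $G/K$ is the unit sphere bundle of a Hermitian $\bC^2$-bundle with connection over $\Sigma_\kappa$, and $(\eta_o,\sigma)$ is the standard coframe of the fiber $S^3$. Again let $t$ be the norm in the fibers. The forms $t^2\eta_o$ and $t^2\sigma$ are bilinear in the position vector and its covariant differential. Hence $\vartheta=t^2\eta_o$ and $t^2\{\epsilon,\sigma\}$ are smooth, as is $\{\epsilon,\epsilon\}$.

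We have $\om=\lambda\eta_o\w dt+\{\theta^1,\theta^1\}-\{\theta^2,\theta^2\}$. With $F=f_3^2-t^2f_2^2$, this is
\begin{multline*}
\om=-\tfrac12F\,d\vartheta+\frac{\lambda-tF}{t^3}\,\vartheta\w t\,dt+\big(f_1^2-t^2f_4^2-\tfrac\kappa4t^2F\big)\{\epsilon,\epsilon\}\\+2(f_1f_2-f_3f_4)\,t^2\{\epsilon,\sigma\}.
\end{multline*}
It is smooth, and it equals the non-degenerate form $\{\epsilon,\epsilon\}-\frac12d\vartheta$ along the zero section. In both cases the structure is defined on an open disc bundle, which is diffeomorphic to the whole bundle.

\smallskip
Finally let $\kappa\le0$. In case $(S_3)$ we have $k_2\le0$, so $q^2=1+\gamma^2-Y\ge1$. Hence $q>0$ for all $t$, and then $p>0$ by \eqref{xy}. After reversing $t$ by \eqref{sym}, the other end has $pq<0$ and $k_2\le0$, so it is of type $(B)$. In case $(S_2)$ we find in the same way $k_1\le0$, $p\ge1$ and $q<0$, so the other end is of type $(A)$.
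\end{proof}

This proves Theorem \ref{main} (2).

\section{Cohomogeneity one NK structures with trivial isotropy}\label{five}

Let now $\dim\fg=5$. By Proposition \ref{max}, we have to solve \eqref{nh} on $\fg$. The letters used for functions and forms in \S3--\S6 are reused here with new meanings.

\subsection{Non-solvable algebras}
If $\fg$ is not solvable, it is $\fsl_2\ltimes\bR^2$ or $\fs\oplus\fb$, with $\fs$ simple and $\dim\fb=2$. Family (I) below is the homogeneous case of the construction in \cite{RS}.

\begin{prop}
Suppose that $\fg$ has a two-dimensional central ideal or that $\fg=\fsl_2\ltimes\bR^2$. The nearly hypo structures on such algebras are exactly those given, in a complex coframe $(\eta,\vartheta,\phi)$, by
\begin{gather*}
\om_1=cF-s\Im\Phi,\qquad\om_2=\Re\Phi,\qquad\om_3=sF+c\Im\Phi,\\
d\eta=-\tfrac4s\{\phi,\phi\},\qquad d\phi=\eta\w(ik\phi+cz\bar\phi),\\
d\vartheta=ia\,\eta\w\vartheta+b\,\phi\w\bar\vartheta+\eta\w(im\bar\phi-s\bar z\phi).
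\end{gather*}
Here $F=\{\vartheta,\vartheta\}+\{\phi,\phi\}$ and $\Phi=\vartheta\w\phi$. The constant $z$ is complex, the others are real with $c^2+s^2=1$, $s\ne0$, $cm-s(k+a)=3$, and, respectively,
$$\text{\rm(I)}\ \ a=b=0;\qquad\qquad\text{\rm(II)}\ \ z=0,\quad b>0,\quad k=2a=sb^2.$$
\end{prop}
\begin{proof}
In both cases $\fg$ acts tracelessly on a two-dimensional abelian ideal $\fa$. So the contraction of $d\om_1=3\eta\w\om_2$ with $\Lambda^2\fa$ vanishes, that is, $\fa\subset H$ and $\om_2|_\fa=0$. Hence $\fa$ is a complex line for the complex structure of some $F=c\om_1+s\om_3$. We can then write the $\om_i$ as stated, with $\phi|_\fa=0$.

The forms $d\eta,d\phi$ come from $\fg/\fa$. So do the coefficients in $d\vartheta=iA\w\vartheta+B\w\bar\vartheta+R$, where $A$ is real. The terms of the second equation of \eqref{nh} containing $\vartheta\w\bar\vartheta$ give $s\,d\eta=-4\{\phi,\phi\}$. Then \eqref{nh} and $d(\eta\w\om_2)=0$ imply $\eta\w d\om_i=0$ for all $i$. Applied to $F$ and $\Phi$, this says that
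$$R\equiv0,\qquad B\w\phi\equiv0,\qquad d\phi\equiv-iA\w\phi\pmod\eta.$$
In the central case $A=B=0$. In the other case $d(\eta\w\phi)=0$, as $\fsl_2$ is unimodular. So $d\phi\equiv0$ in both cases and, since $d\{\phi,\phi\}=0$,
$$d\phi=\eta\w(ik\phi+n\bar\phi),\quad A=a\eta,\quad B=b\phi+b'\eta,\quad R=\eta\w(r_1\phi+r_2\bar\phi).$$
The first equation of \eqref{nh} now reads
$$\Im\big[(c\bar r_2+is(k+a)+3i)\,\vartheta\w\phi+(c\bar r_1+sn)\,\vartheta\w\bar\phi+sr_2\,\bar\phi\w\phi\big]=0.$$
This means $r_2=im$, $cm-s(k+a)=3$, $n=cz$ and $r_1=-s\bar z$. The only remaining condition is $d^2\vartheta=0$, that is,
$$i\,dA=B\w\bar B,\qquad dB=2iA\w B,\qquad B\w\bar R=0.$$
It is empty in the central case. For $\fsl_2\ltimes\bR^2$ the forms $A,B,\bar B$ are independent, so $b\ne0$. We get $b'=0$, $k=2a=s|b|^2$ and $z=0$. A change $(\vartheta,\phi)\mapsto(e^{i\psi}\vartheta,e^{-i\psi}\phi)$ makes $b$ positive.
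\end{proof}

\begin{prop}
If $\fg=\fs\oplus\fb$ with $\fb$ non-abelian, every nearly hypo structure on $\fg$ is invariant under $\fs\oplus\fsl_2\supset\fg$.
\end{prop}
\begin{proof}
Exact 4-forms on $\fg$ are divisible by $\Lambda^2\fb^*$. Since $\om_1^2$ is exact, $\xi\in\fs$. Let $\Pi\subset\fs^*$ be the annihilator of $\xi$. Then
$$\om_i\in\Lambda^2\Pi\oplus\Lambda^2\fb^*\oplus(\fb^*\w\Pi),$$
and the first two summands consist of closed forms. The form $\mathcal L_\xi\om_1=3\om_2$ has rank four. So $\om_2\in\fb^*\w\Pi$, and $\mathcal L_\xi$ is invertible on $\Pi$. Let $\pi_\pm\in\Pi^\bC$ be its eigenvectors, with real or imaginary eigenvalues $\pm k$. There is $n\in\fs^*$ with $n(\xi)=1$, $dn\in\Lambda^2\Pi$ and $d\pi_\pm=\pm k\,n\w\pi_\pm$.

Write $\eta=n+\chi$. Then $3\chi\w\om_2=d\om_1-3n\w\om_2$ lies in $\Lambda^2\fb^*\w\Pi$, so $\chi\in\fb^*$. Hence $\imath_\xi d\eta=0$, and \eqref{nh} implies $\eta\w d\om_i=0$ for all $i$. This means that the $\om_i$ lie in the complexification of $\Lambda^2\Pi\oplus\Lambda^2\fb^*$ plus
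$$(K_+\w\pi_+)\oplus(K_-\w\pi_-),\qquad K_\pm=\{\vartheta\in\fb^*\otimes\bC:\ d\vartheta=\pm k\,\chi\w\vartheta\}.$$
As $\fb$ is non-abelian, one of the spaces $K_\pm$, say $K_+$, is a line $\bC\vartheta$. If $k$ were real, $\Lambda^2\Pi\oplus(K_-\w\pi_-)$ would give a real subspace of codimension two that is isotropic for the wedge product. This is impossible, because that product is definite on $\Span\{\om_1,\om_2,\om_3\}$. So $k$ is imaginary and $K_-=\bC\bar\vartheta$. Moreover $\vartheta\w\bar\vartheta\ne0$, since $\om_2^2\ne0$.

Thus $|\vartheta|^2$ is a left-invariant metric on the group of $\fb$, hence hyperbolic, with connection form $k\chi$. Each of its Killing fields $V$ satisfies $\mathcal L_V\vartheta=kf\vartheta$ and $\mathcal L_V\chi=df$ for a real function $f$. The field $V-f\xi$ preserves $\eta$, $\vartheta\w\pi_+$ and the forms in $\Lambda^2\Pi\oplus\Lambda^2\fb^*$. So it preserves the structure.
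\end{proof}

\subsection{Solvable algebras}
If $\fg$ is solvable, its nilradical $\fn$ has dimension at least three. If $\dim\fn=3$, then $\fn$ is $\bR^3$ or the Heisenberg algebra $\heis$. Otherwise $\fg$ has a nilpotent ideal of dimension four. This ideal is $\bR^4$, $\heis\oplus\bR$ or filiform. The first case is excluded by \eqref{h} below, and a filiform ideal has a characteristic ideal $\bR^3$. So it suffices to treat three cases: an ideal $\heis\oplus\bR$, the nilradical $\heis$, and an ideal $\bR^3$.

Let $\fh$ be a unimodular ideal of codimension one. The exact form $\om_1^2$ vanishes on $\fh$, so $\xi\in\fh$. We may therefore assume $\fh=\Span\{e_2,e_3,e_4,\xi\}$. Put $D=\ad e_1|_\fh$ and $\tau=\tr D$. We split \eqref{nh} into the terms with and without $e^1$, and identify 3-forms on $\fh$ with vectors by means of $e^{2345}$. The result is
\begin{equation}\label{h}
\begin{gathered}
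[\xi,e_2]=3e_3,\qquad De_4+[e_2,e_3]=\tau e_4+4\xi,\\
e^{34}(DA,B)+e^{34}(A,DB)=e^2([A,B])-3e^{35}(A,B)\qquad(A,B\in\fh).
\end{gathered}
\end{equation}

Put $E=\Span\{e_2,\xi\}$. Consider the brackets for which a vector $Z=e_4+v$, $v\in E$, is central in $\fh$ and, for $w\in E$,
\begin{equation}\label{nf}
\begin{gathered}
[\xi,e_2]=3e_3,\qquad De_3=\beta e_3,\qquad DZ=\zeta Z,\\
Dw=Sw+\delta(w)Z,\qquad[e_3,w]=Nw+n(w)Z.
\end{gathered}
\end{equation}
Here $S,N\in\fgl(E)$ and $\delta,n\in E^*$. For these brackets the Jacobi identity is
\begin{equation}\label{jac}
\tr S=\beta,\quad\tr N=0,\quad[S,N]=\beta N,\quad\delta\circ N=n\circ(S+\beta-\zeta),
\end{equation}
and \eqref{h} becomes
\begin{equation}\label{nk}
\begin{gathered}
\zeta=-\beta-3\eta(v),\qquad\delta=e^2\circ N+e^2(v)\,n-3\eta,\\
(2\beta+\zeta-S)v=Ne_2+4\xi,\qquad\delta(v)+n(e_2)=-2\beta.
\end{gathered}
\end{equation}
The following two families satisfy \eqref{jac} and \eqref{nk}, with $\zeta$ and $\delta$ defined by the first line of \eqref{nk}.
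\begin{itemize}
\item[(III)] $N=0$, $n=0$, $v\ne0$, $\beta=\frac32\eta(v)$, and $S$ is any endomorphism with $\tr S=\beta$ and $(S+\beta)v=-4\xi$.
\item[(IV)] Choose real numbers $\beta\ne0$, $f$, $c$ and $s\ne0$ with $c^2+s^2=1$. In the basis $w_1=ce_2+s\xi$, $w_2=-se_2+c\xi$ of $E$, put
\begin{gather*}
v_1=-\frac{\beta^2+c^2}{\beta s},\qquad v_2=\frac c\beta,\qquad m=4+\frac{fv_2-3\beta v_1}s,\\
S=\begin{pmatrix}\beta&f\\0&0\end{pmatrix},\qquad N=\begin{pmatrix}0&m\\0&0\end{pmatrix}.
\end{gather*}
Let $n=(n_1,n_2)$ be any solution of the linear equations
$$\beta n_2=\big(f-m\,e^2(v)\big)n_1+3ms,\qquad n\big(e^2(v)\,v+e_2\big)=-5\beta-mcv_2.$$
For instance, $c=0$, $s=1$, $f\ne0$ gives $n=(-(12+4\beta^2)/f,\,5\beta)$.
\end{itemize}

\begin{prop}
If $\fg$ has an ideal $\heis\oplus\bR$, every nearly hypo structure on $\fg$ belongs to (III). If $\fg$ is solvable with nilradical $\heis$, it belongs to (IV).
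\end{prop}
\begin{proof}
First let $\fh=\heis\oplus\bR$. By \eqref{h}, $[\fh,\fh]=\bR e_3$, and the center of $\fh$ is spanned by $e_3$ and a vector $Z=e_4+v$. Also $De_4=\tau e_4+4\xi$. The last equation of \eqref{h} with $B=e_4$ shows that $D$ preserves $\ker e^3\subset\fh$. It preserves the center too, so \eqref{nf} holds with $N=0$ and $n=0$. Then \eqref{jac} and \eqref{nk} reduce to (III).

Now let $\fn=\heis$, with center $\bR Z$. An element of $\fg$ acting trivially on $\fn/\bR Z$ is $\ad$-nilpotent, so it lies in $\fn$. Hence $\fg/\fn$ acts on $\fn/\bR Z$ as a two-dimensional abelian subalgebra of $\fgl_2(\bR)$, which must contain the identity. Let $\fh$ be the kernel of the trace of this action. Then $\fh$ is unimodular, $Z$ is central in $\fh$, and $DZ=\zeta Z$ with $\tau=2\zeta\ne0$. The equation $d\om_1|_\fh=-3e^{245}$ and the last equation of \eqref{h} give
\begin{equation}\label{z}
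e^{34}([e_3,A],Z)=0,\qquad e^{34}(DA+\zeta A,Z)=-3e^{35}(A,Z)\qquad(A\in\fh).
\end{equation}
Taking $A=e_4$ in the second identity and using \eqref{h}, we get $(\tau+\zeta)e^3(Z)=0$. So $e^3(Z)=0$. No non-zero vector of $E$ is central, so we may normalize $Z=e_4+v$.

Now \eqref{z} says that $\ad e_3$ and $D$ preserve $\ker e^3=E\oplus\bR Z$. Hence $D$ preserves its bracket $\bR e_3$, and \eqref{nf} holds. From $\tau=2\beta+\zeta$ we get $\zeta=2\beta\ne0$, and then $\eta(v)=-\beta$. We have $N\ne0$, since $\fh$ is not nilpotent. By \eqref{jac}, $N$ is nilpotent and $S,N$ have the shape in (IV) for some $c,s,f,m$.

The third equation of \eqref{nk} gives $\beta v_2=c$ and $sm=4s+fv_2-3\beta v_1$. Together with $sv_1+cv_2=-\beta$, this forces $s\ne0$ and determines $v$ and $m$. The last equations of \eqref{jac} and \eqref{nk} are the two equations for $n$.
\end{proof}

\subsection{Abelian ideals of dimension three}
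We recall the theorem of Moroianu and Nagy (\cite{MN}). Let $A_1,A_2,A_3$ be a basis of an abelian algebra $\fa$ of infinitesimal automorphisms. On a dense open set, the functions $\nu_i=\om(A_j,A_k)$, with $(i,j,k)$ cyclic, are coordinates on the local orbit space. There is a potential $\Psi(\nu)$ such that $C=\Hess\Psi$ is the Gram matrix of the $A_i$ and
\begin{equation}\label{ma}
\det C-C(\nu,\nu)=\tfrac83\big(\Psi-d\Psi(\nu)\big),
\end{equation}
both sides being equal to $\Im\Omega(A_1,A_2,A_3)^2$. Conversely, call a solution of \eqref{ma} \emph{positive} if $C>0$ and both sides are positive. Every positive solution comes from a locally unique strict NK structure with such an action.

\begin{prop}\label{toric}
Near generic points, the structures for which $\dim\fg=5$ and $\fg$ has an ideal $\fa=\bR^3$ are exactly those given by the positive solutions of \eqref{ma} with
\begin{equation}\label{inv}
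d\Psi(h\nu)=\tr(h)\Psi+b_h(\nu)\qquad(h\in\fl).
\end{equation}
Here $\fl\subset\fgl_3(\bR)$ is a two-dimensional subalgebra with two-dimensional orbits, and $b$ is a 1-cocycle of $\fl$ with values in $\mathcal V=(\bR^3)^*\otimes\tr$. For given $(\fl,b)$, equation \eqref{ma} reduces to a scalar O.D.E.\ of second order, which is regular wherever the positivity conditions hold.
\end{prop}
\begin{proof}
The potential is unique up to linear functions. A change of basis of $\fa$ that replaces $\nu$ by $B\nu$ replaces $\Psi$ by $\det(B)\,\Psi\circ B^{-1}$. So the action of $\fl=\fg/\fa$ satisfies \eqref{inv}. Conversely, if \eqref{inv} holds, then by uniqueness each element of the local group of $\fl$ lifts to an automorphism normalizing $\fa$. The lift is unique up to the flows of $\fa$, because the $A_i$ form a complex basis of the tangent space. This gives $\fg$.

A solution of \eqref{inv} is determined by its restriction to a curve transverse to the orbits, and this restriction is arbitrary. Equation \eqref{ma} is invariant, so it need only be imposed along the curve. Its symbol $\det(C)C^{-1}-\nu\nu^T$ is positive definite when $C>0$ and $\det C>C(\nu,\nu)$. Hence it can be solved for the transverse second derivative.
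\end{proof}

The next result completes the proof of Theorem \ref{main}.

\begin{theo}
There is a 3-parameter family of inequivalent strict NK structures of cohomogeneity one. Up to equivalence, all maximal structures of cohomogeneity one are contained in countably many families with at most three parameters.
\end{theo}
\begin{proof}
On the positive octant take
$$\Psi=\nu_1\nu_2\nu_3\,F(z),\qquad z=\textstyle\sum n_i\log\nu_i,\qquad\sum n_i=3.$$
This solves \eqref{inv} with $b=0$ and $\fl=\{\operatorname{diag}(h_i):\sum n_ih_i=0\}$. By invariance under all diagonal matrices, the O.D.E.\ for $F$ is autonomous. For $n=(1,1,1)$, write $\Psi=f(\nu_1\nu_2\nu_3)$ and take $(f,f',f'')(1)=(0,-2,\frac{20}3)$. At $\nu=(1,1,1)$ the eigenvalues of $C$ are $2,2,16$, and both sides of \eqref{ma} equal $16$. So there are positive solutions for all nearby $n$ and initial values.

For these, the adjoint map of a generic element of $\fg$ has eigenvalues $0,0,a_1,a_2,a_3$, with the $a_i$ real, non-zero and of distinct absolute values. This cannot happen inside a compact Lie algebra. Nor can it happen inside an algebra of Lemma \ref{ex}, where the six eigenvalues are symmetric under change of sign. So $\fg$ is the full algebra of infinitesimal automorphisms.

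An equivalence between two such structures therefore preserves $\fg$, its nilradical $\fa$ and the three weight spaces. If we impose $n_1<n_2<n_3$, it preserves $n$ and changes $F$ only by a translation of $z$. Choosing the initial values on a short arc transverse to the phase curves, and $z$ in a short interval, we obtain a 3-parameter family of inequivalent structures. We may take the arc in a level set of $l$. By Proposition \ref{max}, at most two members then have the same maximal extension.

We turn to the upper bound. The structures with at least six infinitesimal automorphisms depend on at most two parameters. Each of the families (I)--(IV) has at most four parameters, and the condition $l=0$ removes one, by Proposition \ref{max}. In Proposition \ref{toric} we may assume that no ideal of $\fl$ is spanned by a non-zero matrix of square zero, since otherwise $\fg$ has an ideal $\heis\oplus\bR$. A solution is specified by the conjugacy class of $\fl$, the class of $b$ in $H^1(\fl,\mathcal V)$, and two initial values.

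If $\fl$ is non-abelian, it is conjugate to the span of a nilpotent Jordan block of size three and $\operatorname{diag}(d+1,d,d-1)$. The Hochschild--Serre sequence shows that $H^1(\fl,\mathcal V)$ is one-dimensional for $d=-\frac12$ and $d=1$, and zero otherwise. So there are at most three parameters.

If $\fl$ is abelian, it contains no non-zero matrix of square zero. Hence it is a plane in the centralizer $\mathcal R$ of a regular matrix, and there are four such $\mathcal R$ up to conjugacy. If no weight of $\mathcal V$ vanishes on $\fl$, then $H^1(\fl,\mathcal V)=0$, and $\fl$ depends on two parameters. Otherwise $\fl$ is the kernel of a weight, so it contains all nilpotent elements of $\mathcal R$. Then $\mathcal R$ is semisimple, its three weights are independent, and $\dim H^1(\fl,\mathcal V)=2$. In either case we count four parameters. The group $\exp\mathcal R/\exp\fl$ acts on them by equivalences. It removes one parameter, except where the structure has a sixth infinitesimal automorphism.
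\end{proof}

\begin{thebibliography}{FIMU}
\bibitem[Bu]{Bu} J.-B. Butruille, \emph{Classification des vari\'et\'es approximativement k\"ahleriennes homog\`enes}, Ann. Global Anal. Geom. 27 (2005), 201--225.
\bibitem[Co]{Co} D. Conti, \emph{Embedding into manifolds with torsion}, Math. Z. 268 (2011); arXiv:0812.4186.
\bibitem[FIMU]{FIMU} M. Fern\'andez, S. Ivanov, V. Mu\~noz and L. Ugarte, \emph{Nearly hypo structures and compact nearly K\"ahler 6-manifolds with conical singularities}, J. London Math. Soc. 78 (2008), 580--604.
\bibitem[FH]{FH} L. Foscolo and M. Haskins, \emph{New $\mathrm G_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. 185 (2017), 59--130.
\bibitem[Gl]{Gl} \emph{A gluing construction for nearly K\"ahler and nearly parallel $\mathrm G_2$-structures}, preprint, arXiv:2612.29430.
\bibitem[Gr]{Gr} A. Gray, \emph{The structure of nearly K\"ahler manifolds}, Math. Ann. 223 (1976), 233--248.
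\bibitem[Hi]{Hi} N. Hitchin, \emph{Stable forms and special metrics}, Contemp. Math. 288 (2001), 70--89.
\bibitem[Ma]{Ma} J. Madnick, \emph{Nearly-K\"ahler 6-manifolds of cohomogeneity two: local theory}, arXiv:1710.05254.
\bibitem[MN]{MN} A. Moroianu and P.-A. Nagy, \emph{Toric nearly K\"ahler manifolds}, Ann. Global Anal. Geom. 55 (2019); arXiv:1803.02306.
\bibitem[Na]{Na} P.-A. Nagy, \emph{Nearly K\"ahler geometry and Riemannian foliations}, Asian J. Math. 6 (2002), 481--504.
\bibitem[PS1]{PS1} F. Podest\`a and A. Spiro, \emph{Six-dimensional nearly K\"ahler manifolds of cohomogeneity one}, J. Geom. Phys. 60 (2010), 156--164.
\bibitem[PS2]{PS2} F. Podest\`a and A. Spiro, \emph{Six-dimensional nearly K\"ahler manifolds of cohomogeneity one (II)}, Comm. Math. Phys. 312 (2012); arXiv:1011.4681.
\bibitem[RS]{RS} G. Russo and A. Swann, \emph{Nearly K\"ahler six-manifolds with two-torus symmetry}, J. Geom. Phys. 138 (2019), 144--153.
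\end{thebibliography}
\end{document}
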